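# Homogenization of oblique boundary value problems in domains of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fully nonlinear uniformly elliptic equations with nonlinear oblique boundary conditions in bounded domains, when both the equation and the boundary condition oscillate periodically. We prove uniform convergence at an algebraic rate in every smooth domain of finite type, and hence in every real-analytic domain. The operator need not be convex or rotation invariant. Finite type is also necessary for an algebraic rate to hold in every position of the domain. The effective boundary condition can jump at rational normals, even for the Laplacian, and such normals may occur along curves or higher-dimensional sets. The main step is to remove these singular sets quantitatively.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain with outer normal $\nu$. Let $K\subset\Omega$ be the closure of a nonempty smooth open set, and let $f\in C^2(\partial K)$. We consider the solution $u_\varepsilon$ of

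$$
\begin{cases}
F(D^2u_\varepsilon,x/\varepsilon)=0&\text{in }\Omega\setminus K,\\
\partial_\nu u_\varepsilon=G(Du_\varepsilon,\nu,x/\varepsilon)&\text{on }\partial\Omega,\\
u_\varepsilon=f&\text{on }\partial K.
\end{cases}\tag{$P_\varepsilon$}
$$

The functions $F$ and $G$ are $\mathbb Z^n$-periodic in their last variable, and $G$ depends on the gradient only through its tangential part $D_Tu$. The assumptions are listed in Section 1.1. After solving for $\partial_\nu u$, they cover linear oblique conditions, the capillarity condition $\partial_\nu u=\vartheta(x/\varepsilon)\sqrt{1+|Du|^2}$ with $|\vartheta|<1$, and boundary conditions of Bellman–Isaacs form.

Near $x\in\partial\Omega$, write $\partial\Omega$ as the graph of a function $h_x$ over its tangent plane. We say that $\Omega$ is of *finite type* $k$ if for every $x$ there is $2\le j\le k$ with $D^jh_x(0)\ne0$. Uniformly convex domains have this property, and so does every bounded real-analytic domain.

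**Theorem 1.1.** *Assume (F1)–(F3) and (G1)–(G3), and let $\Omega$ be of finite type $k$. Then the effective problem $(\bar P)$ below has a unique continuous viscosity solution $\bar u$, and*
$$\sup_{\overline\Omega\setminus K}|u_\varepsilon-\bar u|\le C\varepsilon^{a}\qquad(0<\varepsilon\le1).$$
*Here $a>0$ depends only on $n,\lambda,\Lambda,L,k$, and $C$ is independent of $\varepsilon$.*

The geometric hypothesis is sharp in the following sense.

**Theorem 1.2.** *Suppose that $\Omega$ is not of finite type. Let $F(X,y)=-\operatorname{tr}X$ and $G=\cos 2\pi y_n$. After a suitable rigid motion of $\Omega$ and $K$, there are no $\bar u$ and $a>0$ such that $\|u_\varepsilon-\bar u\|_\infty=O(\varepsilon^a)$.*

**Literature**

Co-normal problems in divergence form go back to Bensoussan, Lions and Papanicolaou [BLP]. For linear systems in divergence form, rates with oscillating boundary data are known in uniformly convex domains [GM, AKMP, SZ] and, for Dirichlet data, in domains of finite type [Z]. Slow convergence in the presence of flat pieces is shown in [A]. These works use integral representations, which are unavailable here.

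For non-divergence equations, rational half-spaces were treated in [T, Ar, BDLS] and irrational ones in [CKL, GS]. Choi and Kim [CK1] obtained convergence in curved domains when $G=g(y)$ and the homogenized operator $\bar F$ is rotation invariant. Feldman [F] treated oscillating Dirichlet data without rotation invariance. Feldman and Kim [FK] described the discontinuities of the effective Dirichlet data by a second cell problem.

Our starting point is the paper [CK2] of Choi and Kim. It treats oblique conditions in strips, with $F$ convex whenever $G$ is nonlinear, and leaves general domains open. To our knowledge, neither convergence nor a rate has appeared in the literature for $(P_\varepsilon)$ in curved domains.

**Cell problem**

A direction is *rational* if it equals $\hat\xi=\xi/|\xi|$ for a primitive $\xi\in\mathbb Z^n$. Write $\Pi_e$ for the projection onto $e^\perp$. For $e=\hat\xi$, $p\in\mathbb R^n$ and $\tau\in\mathbb R$, there is a unique constant $\mu_\xi(p,\tau)$ for which

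$$
\begin{cases}
F(D^2w,y)=0&\text{in }\{y\cdot e<\tau\},\\
\partial_ew=G(Dw,e,y)&\text{on }\{y\cdot e=\tau\}
\end{cases}\tag{C}
$$

has a solution such that $w-(\Pi_ep+\mu_\xi e)\cdot y$ is bounded and $(\xi^\perp\cap\mathbb Z^n)$-periodic (Lemma 3.1). We call $w$ a *corrector*. For any unit vector $\nu$, put
$$\mu^+(p,\nu)=\lim_{r\to0}\ \sup\{\mu_\xi(p,\tau):|\hat\xi-\nu|<r,\ \tau\in\mathbb R\},$$
and define $\mu^-$ with the infimum. With $\bar F$ as in Evans [E], the effective problem is

$$
\begin{cases}
\bar F(D^2\bar u)=0&\text{in }\Omega\setminus K,\\
\mu^-(D\bar u,\nu)\le\partial_\nu\bar u\le\mu^+(D\bar u,\nu)&\text{on }\partial\Omega,\\
\bar u=f&\text{on }\partial K.
\end{cases}\tag{$\bar P$}
$$

**A discussion on the proof**

The functions $\mu^\pm$ agree at irrational directions. On an analytic boundary, however, a single rational normal may occur along a curve, as on top of a torus. The effective direction of reflection may jump across this curve. No gradient bound is available there, and the curve need not be negligible in the maximum principle.

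We study a point where a subsolution $u$ of $(P_\varepsilon)$ touches a solution $v$ of $(\bar P)$. An improved Hopf lemma shows that $v-u$ decays more slowly than linearly. A boundary Harnack argument then shows that $v-u$ eventually exceeds every multiple of the oscillation of $v$, which is impossible. This second argument needs $v$ to be almost constant along the singular set. We deduce that from a Liouville theorem, proved by induction on the order of contact.

The use of Harnack inequalities at discontinuities of the coefficients is in the spirit of [BP, CEF]. Our boundary Harnack step adapts the almost positivity idea of [DS]. Touching on balls of a definite size is taken from [CS].

### 1.1. Assumptions and main results

Fix $0<\lambda\le\Lambda$ and $L\ge1$. Let $\mathcal M^\pm$ be the Pucci operators of [CC].

- **(F1)** $-\mathcal M^+(Y)\le F(X+Y,y)-F(X,y)\le-\mathcal M^-(Y)$.
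- **(F2)** $F(tX,y)=tF(X,y)$ for $t\ge0$.
- **(F3)** $|F(X,y)-F(X,y')|\le L\|X\||y-y'|$.
- **(G1)** $|G(0,\nu,y)|\le L$ and $|G(p,\nu,y)-G(p',\nu,y)|\le L|\Pi_\nu(p-p')|$.
- **(G2)** $|G(p,\nu,y)-G(p,\nu',y')|\le L(1+|p|)(|\nu-\nu'|+|y-y'|)$.
- **(G3)** $|G-G_\infty|\le L$ for some $G_\infty$ that is positively $1$-homogeneous in $p$.

Condition (G3) is not assumed in [CK2], but it holds in all the examples above. Since $G_\infty(p,\cdot)=\lim_{t\to\infty}G(tp,\cdot)/t$, the function $G_\infty$ also satisfies (G1)–(G2).

The assumptions are preserved under $(u,F,G)\mapsto(-u,-F(-\,\cdot),-G(-\,\cdot))$. Each statement about subsolutions therefore has a counterpart for supersolutions.

**Theorem 1.3.**

*(a) If $\nu$ is irrational, then $\mu^+(\cdot,\nu)=\mu^-(\cdot,\nu)=:\mu(\cdot,\nu)$. Every uniform limit of $u_\varepsilon$ along a sequence $\varepsilon\to0$ solves $(\bar P)$.*

*(b) Let $e=\hat\xi$. For each unit vector $\eta\perp e$ there is $\hat\mu_\xi(p,\eta)$ such that $\mu^\pm(p,\nu_i)\to\hat\mu_\xi(p,\eta)$ whenever $\nu_i\to e$ and $(\nu_i-e)/|\nu_i-e|\to\eta$. Moreover,*
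$$|\hat\mu_\xi(p,\eta)-\hat\mu_\xi(p,\eta')|\le C_\xi(1+|p|)|\eta-\eta'|^{1/2}.$$

*(c) For the Laplacian in the plane with the boundary condition*
$$\partial_\nu u=\tfrac14\cos(2\pi x_2/\varepsilon)\,\partial_1u+\sin(2\pi x_2/\varepsilon),$$
*the two one-sided limits of $\mu(0,\cdot)$ at $-e_2$ differ by at least $1/6$.*

Part (c) shows that the continuity asserted for rotation-invariant $\bar F$ in Theorems 1.1 and 1.2(b) of [CK2] (arXiv version) fails when $G$ depends on the gradient. We use no result of that paper.

To state the main estimate, fix a nonnegative $\psi\in C^2(\overline{\Omega\setminus K})$ with
$$\mathcal M^+(D^2\psi)\le-1\ \text{ in }\Omega\setminus K,\qquad \partial_\nu\psi-L|D_T\psi|\ge1\ \text{ on }\partial\Omega.$$
Such a function exists. Solve $\mathcal M^+(D^2\psi)=-\delta$ with data $1$ on $\partial\Omega$ and $0$ on $\partial K$. By the Evans–Krylov theorem and Hopf's lemma, a large multiple of this solution works when $\delta$ is small.

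An *$\varepsilon$-subsolution* is a local upper semicontinuous subsolution of the first two lines of $(P_\varepsilon)$. Let $v$ solve $(\bar P)$. The *contact set* $Z_\varepsilon(r,\kappa)$ consists of the points $x_0\in\overline\Omega$, with $\operatorname{dist}(x_0,K)>r$, for which some $\varepsilon$-subsolution $u$ satisfies
$$u\le v+\kappa\psi\ \text{ in }B_r(x_0)\cap\overline\Omega,\qquad\text{with equality at }x_0.$$
This set grows when $r$ or $\kappa$ decreases.

**Theorem 1.4.** *Let $\Omega$ be of finite type $k$, and let $v$ be a continuous solution of $(\bar P)$. There is $a=a(n,\lambda,\Lambda,L,k)>0$ such that $Z_\varepsilon(\varepsilon^a,\varepsilon^a)=\emptyset$ for all small $\varepsilon$.*

We do not try to optimize $a$.

**Proof of Theorem 1.1**

Comparison with multiples of $\psi$ bounds $u_\varepsilon$ uniformly. By the usual barriers, $u_\varepsilon$ and all solutions of $(\bar P)$ attain the data $f$ with a uniform Lipschitz modulus. By Lemma 2.1(b), the $u_\varepsilon$ are equicontinuous. Theorem 1.3(a) then gives a solution of $(\bar P)$.

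Let $v$ be any solution. By Theorem 1.4, the maximum of $u_\varepsilon-v-\varepsilon^a\psi$ is attained within distance $\varepsilon^a$ of $K$. Hence $u_\varepsilon-v\le C\varepsilon^a$. The opposite bound follows by symmetry. In particular, $v$ is unique. $\square$

## 2. Preliminaries

A constant is *universal* if it depends only on $n,\lambda,\Lambda,L,k$. The letter $O$ denotes $\Omega$, a rescaled copy of it, or a half-space such as $\mathbb H=\{x_n>0\}$. We write $x=(x',x_n)$, and "in $B_r$" means in $B_r\cap\overline O$. When we move the coordinates, the lattice moves with them.

A test function touching at a boundary point is required to satisfy the boundary inequality. This agrees with the relaxed definition of [CIL], as one sees by adding $\pm(\delta\operatorname{dist}-C\operatorname{dist}^2)$ to the test function, where the distance is to $\partial O$. When passing to limits, the same modification forces the approximate touching points onto the boundary.

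Let $\overline{\mathcal S}(b)$ be the class of lower semicontinuous functions, possibly taking the value $+\infty$, such that
$$\mathcal M^-(D^2w)\le0\ \text{ in }O,\qquad\partial_\nu w+L|D_Tw|\ge-b\ \text{ on }\partial O.$$
Put $\underline{\mathcal S}(b)=-\overline{\mathcal S}(b)$ and $\mathcal S(b)=\overline{\mathcal S}(b)\cap\underline{\mathcal S}(b)$. We omit $b$ when it is zero.

A *barrier* is a $C^2$ function with $\mathcal M^-(D^2\phi)>0$ and $\partial_\nu\phi+L|D_T\phi|<0$. A function lies in $\overline{\mathcal S}$ exactly when no local barrier touches it from below. Adding a barrier to an $\varepsilon$-subsolution gives an $\varepsilon$-subsolution.

For a small universal $c_0$, the function
$$\phi_r(x)=\frac{x_n}2+\frac{x_n^2}{4r}-c_0\frac{|x'|^2}r$$
is a barrier in $\overline B_r\cap\overline{\mathbb H}$, and
$$\phi_r\le x_n-c_0\frac{|x|^2}{r},\qquad L|D'\phi_r|\le\frac18,\qquad \partial_n\phi_r=\frac12\ \text{ on }\partial\mathbb H.\tag{2.1}$$
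We say that $O$ is *nearly flat* at scale $r$ if $0\in\partial O$ and $O/r$ is sufficiently $C^2$-close to $\mathbb H$ in $B_2$. In that case $\phi_r$ is still a barrier, and (2.1) holds up to small errors.

**Lemma 2.1.** *Let $\mathcal A_r=B_{r/4}(re_n/2)$.*

*(a) Suppose that $w\ge0$ and $\mathcal M^-(D^2w)\le0$ in $B_{2r}\cap\mathbb H$, and that $w\ge1$ on a ball of radius $\delta r$ in this set. Then $w\ge c(\delta)x_n/r$ in $B_r\cap\mathbb H$. The strong minimum principle holds in $\overline{\mathcal S}$, including at boundary points.*

*(b) If $O$ is nearly flat at scale $r$ and $0\le w\in\overline{\mathcal S}(b)$ in $B_{2r}$, then*
$$\inf_{\mathcal A_r}w\le C\big(\inf_{B_r}w+br\big).$$
*There is a universal $\alpha\in(0,1)$ such that, for $w\in\mathcal S(b)$ and $s\le r$ below the scale of curvature of $\partial O$,*
$$\operatorname{osc}_{B_s(x)}w\le C(s/r)^\alpha\big(\operatorname{osc}_{B_r(x)}w+br\big).\tag{2.2}$$

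*(c) Let $O$ be nearly flat at scale $r$. If $w\in\overline{\mathcal S}(b)$, $w(0)<\infty$, and $w\ge w(0)+\kappa x_n-E$ in $B_{2r}$, then $\kappa\le C(b+E/r)$.*

*Proof.* Part (a) is Hopf's lemma. If a nonnegative $w\in\overline{\mathcal S}$ were positive inside and zero at a boundary point, then $cx_n$ would touch it from below, violating the boundary inequality.

If the first assertion of (b) failed, a lower relaxed limit of rescaled counterexamples would contradict the strong minimum principle. That assertion and the interior Harnack inequality give decay of the oscillation, and hence (2.2).

If (c) failed for large $C$, then by (2.1) the function $w-\kappa\phi_r$ would have a local minimum in $B_r$. Both inequalities defining $\overline{\mathcal S}(b)$ exclude this. $\square$

Boundary conditions on $\partial\mathbb H$ that are continuous at $0$ may also be tested there with merely differentiable functions. Indeed, suppose that a subsolution satisfies $u\le u(0)+p\cdot x+o(|x|)$. For small $r$, the function $u-p\cdot x-\kappa(x_n-\phi_r)$ has a local maximum on $\partial\mathbb H\cap B_r$. Now let $r\to0$ and then $\kappa\to0$.

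We use the following known results.

**Theorem 2.2.**

*(a) (Comparison; [B], [BD, Section 4].) Under (F1)–(F3) and (G1)–(G2), if $u$ is a local subsolution and $v$ a local supersolution of the same oblique problem, then $v-u\in\overline{\mathcal S}$. By Perron's method, $(P_\varepsilon)$ and its analogue in a periodic strip have unique solutions.*

*(b) (Interior rate; the periodic case of [CS].) Suppose that $\bar F(D^2v)=0$ and $|v|\le1$ in a ball $B_{2r}(x)$. If $F(D^2u,\cdot/\varepsilon)=0$ in $B_r(x)$ and $u=v$ on $\partial B_r(x)$, then $|u-v|\le C(\varepsilon/r)^{\alpha_0}$, with $\alpha_0>0$ universal.*

*(c) ([SS, Theorem 1.1].) Suppose that $\mathcal M^-(D^2w)\le0\le\mathcal M^+(D^2w)$ in $B_1\cap\mathbb H$ and that the trace of $w$ is $C^{1,\alpha}$. Then $w$ is pointwise $C^{1,\alpha_1}$ at $0$ for a universal $\alpha_1>0$, with a bound in terms of $\sup|w|$ and the norm of the trace.*

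We also use the difference quotient argument of [CC, Lemma 5.6 and Corollary 5.7]. With (2.2), it gives the following.

**(D)** Let $\Sigma\subset\partial\mathbb H$ be a subspace. Suppose that $w$ and $w(\cdot+z)-w$, for $z\in\Sigma$, lie in $\mathcal S$ where they are defined in $B_1$. Then the restrictions of $w$ to translates of $\Sigma$ have $C^{1,\alpha}$ norm at most $C\sup_{B_1}|w|$ in $B_{1/2}$.

**Lemma 2.3.** *There are universal $\theta_0,\delta_0\in(0,1/4)$ with the following property. Let $0\in\partial O$ and $\nu(0)=-e_n$, and let $O/r$ be $\delta_0$-close to $\mathbb H$ in $C^2$ in $B_1$. Let $v$ solve $F'(D^2v,x)=0$ in $B_r$, where $F'$ satisfies (F1), (F2) and $|F'(X,x)-F'(X,0)|\le\delta_0\|X\|$. Put $r_j=\theta_0^jr$. Suppose that $g$ is $L$-Lipschitz, $|g(0)|\le L$, and*
$$|\partial_nv+g(D'v)|\le\delta_j(1+|Dv|)\quad\text{on }\partial O\cap B_{r_j}\qquad(j\ge1),$$
*where $\delta_j\le\delta_0$. Then there are affine functions $l_j$, with $\partial_nl_j+g(D'l_j)=0$, and numbers $E_j,N_j$ such that*
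$$|v-l_j|\le E_jr_j\ \text{ in }B_{r_j},\qquad 1+|Dl_j|+E_j\le N_j,$$
$$N_1\le C(1+r^{-1}\operatorname{osc}_{B_r}v),\qquad N_{j+1}\le(1+C\delta_j)N_j,\qquad E_{j+1}\le\tfrac12E_j+C\delta_jN_j.$$
*In particular, if $\delta_j$ decays geometrically, then $v$ is differentiable at $0$ and $|v-v(0)|\le CN_1|x|$.*

*Proof.* Start with $l_1=v(0)-g(0)x_n$. Given $l_j$, put $E=E_j+\delta_j(1+|Dl_j|)/\delta_0$. We claim that there is an admissible $l_{j+1}$ with $E_{j+1}=E/2$ and $|Dl_{j+1}-Dl_j|\le C_1E$. The lemma then follows with $N_j=1+|Dl_j|+2C_1E_j$.

Suppose that the claim fails along a sequence with $\delta_0\to0$. The functions $w=(v-l_j)(r_j\,\cdot)/(Er_j)$ satisfy $|w|\le1$ and
$$|\partial_nw+\tilde g(D'w)|\le\delta_0(1+|Dw|),\qquad\tilde g(q)=\frac{g(D'l_j+Eq)-g(D'l_j)}E.$$
By (2.2), used with a larger $L$, a subsequence converges. The limit solves a problem $F_0(D^2w)=0$, $\partial_nw+g_0(D'w)=0$ in $B_1\cap\overline{\mathbb H}$, where $g_0$ is $L$-Lipschitz and $g_0(0)=0$.

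This problem is invariant under tangential translations. By Theorem 2.2(a), (D) and Theorem 2.2(c), the limit is $C^{1,\alpha_1}$ at $0$ with a universal bound. Its gradient there satisfies the boundary condition. Choose $\theta_0$ so that the affine approximation has error at most $\theta_0/4$ in $B_{\theta_0}$. Correcting its normal slope by $o(1)$ gives $l_{j+1}$, a contradiction. $\square$

## 3. Localization lemmas

The existence part of the next lemma is close to [BDLS]. We need to know how the estimates depend on the period.

**Lemma 3.1.** *Suppose that the covering radius of $\xi^\perp\cap\mathbb Z^n$ in $\xi^\perp$ is at most $\ell$, where $\ell\ge1$. Then $\mu_\xi(p,\tau)$ exists and is unique. There is a corrector with*
$$\operatorname{osc}\big(w-(\Pi_ep+\mu_\xi e)\cdot y\big)\le C\ell(1+|p|),\qquad|Dw|\le C\ell^{1-\alpha}(1+|p|),\tag{3.1}$$
*where $C$ is universal. The bounded part of $w$ attains its maximum and minimum on the boundary. Moreover,*
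$$|\mu_\xi(0,\tau)|\le L,\qquad|\mu_\xi(p,\tau)-\mu_\xi(p',\tau)|\le L|\Pi_e(p-p')|.\tag{3.2}$$

*Proof.* Take the half-space to be $\mathbb H$. Put $q=\Pi_ep$ and $b=L(1+|q|)$. Solve the periodic problem in $\{0<y_n<R\}$ with $w=q\cdot y$ on $\{y_n=R\}$. Then $z=w-q\cdot y$ lies in $\mathcal S(b)$.

Let $z^+(t)$ and $z^-(t)$ be the maximum and minimum of $z$ on $\{y_n=t\}$. Comparison with affine functions shows that $z^+$ is convex and $z^-$ is concave. The boundary condition gives $(z^+)'(0)\ge-b$ and $(z^-)'(0)\le b$. Since $z^+\ge z^-$, with equality at $R$, all slopes of $z^\pm$ lie in $[-b,b]$.

By periodicity and (2.2), the number $E=z^+(0)-z^-(0)$ satisfies
$$E\le CJ^{-\alpha}(E+J\ell b)$$
whenever $J\ell<R$. Taking $J$ large gives $E\le C\ell b$. By convexity, $z^+-z^-\le C\ell b$ throughout. Some affine function of $t$ lies between $z^-$ and $z^+$.

Subtracting constants and letting $R\to\infty$ gives a corrector with $|\mu_\xi|\le b$ and the first bound in (3.1). A bounded convex function on a half-line is nonincreasing, which gives the statement about extrema.

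By (2.2), the oscillation of $w$ on any unit ball is at most $C\ell^{1-\alpha}b$. Lemma 2.3 and the interior gradient estimate now give the second bound in (3.1).

The difference of two correctors lies in $\mathcal S$, and so does its linear blow-down. This proves uniqueness and (3.2). $\square$

Consequently $\mu^\pm$ satisfy (G1), and solutions of $(\bar P)$ lie in $\mathcal S(L)$. Lattice translations show that $\mu_\xi(p,\cdot)$ has period $1/|\xi|$.

Let $\mu^\pm_\infty$ be the functions associated with $G_\infty$. They are positively homogeneous in $p$. Adding $\pm Ly_n$ to a corrector for $G_\infty$ gives a subsolution or a supersolution for $G$. Hence
$$|\mu^\pm-\mu_\infty^\pm|\le L.\tag{3.3}$$

The next lemma compares subsolutions in a perturbed domain with correctors. The error must be linear in the size $s$ of the perturbation, because $s$ will be of order roughly $1/\ell$. The test function is a variant of the one in [B]; see also [JG].

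**Lemma 3.2.** *There are universal $s_0,\rho_0,C$ with the following property. Let $\xi,e,\ell$ be as above, and let $0<s\le s_0$, $\rho\ge\rho_0$ and $y_0\in\partial O$. Suppose that in $B_\rho(y_0)$*
$$O=\{y\cdot e<\tau-\varphi(\Pi_ey)\},\qquad\varphi\ge0,\quad\|\varphi\|_{C^2}\le s.$$
*If a $1$-subsolution in $O$ satisfies $u\le u(y_0)+p\cdot(y-y_0)+1$ in $B_\rho(y_0)$, then*
$$p\cdot e\le\mu_\xi(p,\tau)+C(1+|p|)\big(\ell^{1-\alpha}s+\ell/\rho\big).$$

*Proof.* **1.** Choose coordinates so that $\{y\cdot e<\tau\}=\mathbb H$ and $y_0'=0$. Let $w$ be the corrector, and let $A\ge1$ be its gradient bound from (3.1). Suppose that
$$\kappa:=p\cdot e-\mu_\xi(p,\tau)\ge C_0\big(As+(1+|p|)\ell/\rho\big),$$
with $C_0$ large. In $\overline B_{\rho/2}$ we have
$$w-u\ge(w-u)(y_0)+\kappa(y_n-1)-C\ell(1+|p|).$$

The function $\phi=\kappa(\phi_{\rho/2}+\frac18\exp(-y_n))$ is a barrier. In $\{y_n\le3\}$, both barrier inequalities hold with margin $c\kappa$. By (2.1), $w-u-\phi$ attains its minimum at some $\bar y\in B_{\rho/4}$. Interior comparison shows that $\bar y\in\partial O$.

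Replace $u$ by $u+\phi-c\kappa|y-\bar y|^2$ plus a constant, so that it touches $w$ from below at $\bar y$. Flatten the boundary by setting $U(x)=u(x+\varphi(x')e_n)$. Finally, divide $U$, $w$ and $\kappa$ by $A$.

Now $w$ is $1$-Lipschitz and $\kappa\ge C_0s$. Put $\bar x=(\bar y',0)$ and $g(q,y')=A^{-1}G(Aq,e,(y',0))$. In a neighborhood of $\overline B_{1/2}(\bar x)$,
$$
\begin{aligned}
F(D^2U,x)&\le-c\kappa+Cs(\|D^2U\|+|DU|),\\
-\partial_nU&\le g(D'U,x')-c\kappa+Cs(1+|DU|).
\end{aligned}\tag{3.4}
$$
Also $(U-w)(\bar x)\ge-s$, while $U-w\le s-c\kappa$ outside $B_{1/4}(\bar x)$.

**2.** Let $\hat g(z,y')$ be the mollification of $g$ in both variables at scale $(z_n^2+s^2)^{1/2}$, evaluated at $(z',y')$. For a large universal $J$, and $s_0\le1/J$, set
$$\Psi(z,y')=\tfrac12|z'|^2+Jz_n^2-z_n\hat g(z,y')+Jsz_n.$$
Then $\Psi\ge\frac14|z|^2-C$, with $C$ independent of $J$. For bounded $z$ we have $|D\hat g|\le C$ and $|z_n||D^2\hat g|\le C$. Thus the first and second derivatives of $\Psi$ are bounded independently of $s$.

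Maximize
$$U(x)-w(y)-s\Psi\big((x-y)/s,\,y'\big)$$
over $x\in\overline B_{1/2}(\bar x)\cap\overline{\mathbb H}$ and $y\in\overline{\mathbb H}$. At a maximum, put $z=(x-y)/s$. Comparing with $y=x$ gives $\Psi\le|z|$. So $|z|\le C$, independently of $J$. For large $C_0$ it follows that $x\in B_{1/4}(\bar x)$.

The test gradient for $U$ is $\pi=D_z\Psi$, and the test gradient for $w$ is $\pi+O(s)$. Direct computation gives
$$-\pi_n-g(\pi',y')=-2Jz_n-Js+O(|z_n|+s),$$
with implied constants independent of $J$. If $y_n=0$, then $z_n\ge0$, and for large $J$ this contradicts the boundary condition for $w$. If $x_n=0$, then $z_n\le0$, and the right side is at least $-Cs$. This contradicts (3.4) for large $C_0$. Hence both points are interior.

**3.** The Hessian of the penalty, evaluated on $(a,b)\in\mathbb R^{2n}$, is at most $Cs^{-1}|a-b|^2+Cs(|a|^2+|b|^2)$. The theorem on sums [CIL] and (3.4) give matrices $X,Y$ with
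$$Xa\cdot a-Yb\cdot b\le Cs^{-1}|a-b|^2,$$
$$F(X,x)\le-c\kappa+Cs(1+\|X\|),\qquad F(Y,y)\ge-Cs.$$
In particular $Y\ge X$. As in [IL], take $a=(1\pm t)b$ with $0<t\le1$, to obtain $\|X\|\le\|Y-X\|/t+Ct/s$. By (F1) and (F3),
$$c\kappa+\lambda\|Y-X\|\le Cs(1+\|X\|)\le Cs+Cst^{-1}\|Y-X\|+Ct.$$
Choosing $t$ to be a large universal multiple of $s$ gives $\kappa\le Cs$. This is a contradiction. $\square$

Apply the lemma and its supersolution counterpart to the corrector at height $\tau-s$, at the extrema of its bounded part, and let $\rho\to\infty$. This gives
$$|\mu_\xi(p,\tau)-\mu_\xi(p,\tau')|\le C\ell^{1-\alpha}(1+|p|)|\tau-\tau'|.\tag{3.5}$$
Rescaling Lemma 3.2 and using (3.5), we obtain the following.

**Corollary 3.3.** *Let $O$ be $\Omega$ or a half-space, and let $x_0\in\partial O$ and $\rho\ge\rho_0$. Suppose that $s=\rho|\nu(x_0)-e|+\varepsilon\rho^2$ is small. If an $\varepsilon$-subsolution satisfies*
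$$u\le u(x_0)+p\cdot(x-x_0)+\varepsilon\quad\text{in }B_{\varepsilon\rho}(x_0),\tag{3.6}$$
*then*
$$p\cdot e\le\mu_\xi(p,x_0\cdot e/\varepsilon)+C(1+|p|)(\ell^{1-\alpha}s+\ell/\rho).$$

## 4. Dependence on the normal direction

Let $R\ge Q$. We call $\nu_0$ *$(Q,R)$-good* if $|\nu_0-\hat\xi|>2/R$ for all primitive $\xi$ with $|\xi|\le Q$.

**Proposition 4.1.** *Let $Q$ be large, let $\nu_0$ be $(Q,R)$-good, and put $\delta=CQ^{-\alpha/2}$.*

*(a) If $|\nu-\nu_0|<R^{-2}$, then $|\mu^\pm(p,\nu)-\mu^+(p,\nu_0)|\le\delta(1+|p|)$.*

*(b) Suppose that $\varepsilon\le R^{-4}$, $|\nu(x_0)-\nu_0|\le R^{-2}$, and (3.6) holds with $\rho=R^2$. Then $p\cdot\nu_0\le\mu^+(p,\nu_0)+\delta(1+|p|)$.*

*Proof.* Take $\xi$ from Lemma A.1, applied to $\nu_0$ and $R$. Put $\ell=\min(R,|\xi|)$ and $e=\hat\xi$. Goodness gives $\ell\ge Q$. The covering radius is at most $C\ell$, and $|e-\nu_0|\le2\ell^{-2}$.

By (3.5) and periodicity, $\mu_\xi(p,\cdot)$ oscillates by at most $C\ell^{-\alpha}(1+|p|)$. Under the hypotheses of (b), apply Corollary 3.3 with $\rho=\ell^{1+\alpha/2}$. Then $s\le C\ell^{-1+\alpha/2}$, and we get
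$$p\cdot e\le\mu_\xi(p,0)+C\ell^{-\alpha/2}(1+|p|).\tag{4.1}$$

Now let $|\hat\xi'-\nu_0|\le R^{-2}$. Apply (4.1) and its counterpart to rescaled correctors for $\xi'$, at the extrema of their bounded parts. With (3.2), this yields
$$|\mu_{\xi'}(p,\tau)-\mu_\xi(p,0)|\le C\ell^{-\alpha/2}(1+|p|)\quad\text{for all }\tau.$$
Both assertions follow. $\square$

**Proof of Theorem 1.3(a).** For every $Q$, an irrational direction is $(Q,R)$-good once $R$ is large. Hence $\mu^+=\mu^-$ there.

Let $u_\varepsilon\to v$ uniformly. The interior equation follows from [E]. Suppose that a test function with gradient $p$ touches $v$ from above at $x_0\in\partial\Omega$. After the modification described in Section 2, it touches $u_\varepsilon$ at boundary points $x_\varepsilon\to x_0$. For each fixed $\rho$, (3.6) then holds at $x_\varepsilon$ when $\varepsilon$ is small.

If $\nu(x_0)$ is irrational, use Proposition 4.1(b) and let $Q\to\infty$. If $\nu(x_0)=\hat\xi$, use Corollary 3.3, and let first $\varepsilon\to0$ and then $\rho\to\infty$. In both cases $p\cdot\nu\le\mu^+(p,\nu)$. The other inequality is symmetric. $\square$

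The same argument applies in a strip. Thus $\mu$ is the slope considered in [CK2].

**Proof of Theorem 1.3(b).** We adapt the second cell problem of [FK]. Take coordinates with $e=-e_n$, and consider
$$\bar F(D^2w)=0\ \text{ in }\mathbb H,\qquad-\partial_nw=\mu_\xi(Dw,-\eta\cdot x)\ \text{ on }\partial\mathbb H.\tag{4.2}$$
This problem is periodic along $\partial\mathbb H$. By (3.2) and (3.5), the proof of Lemma 3.1 applies, with constants depending on $\xi$. It gives a slope $\hat\mu_\xi(p,\eta)$ and a corrector $w_\eta$ with $|Dw_\eta|\le C_\xi(1+|p|)$.

By comparison, $w_\eta-w_{\eta'}$ lies in $\mathcal S(C_\xi r|\eta-\eta'|(1+|p|))$ in $B_{2r}$. Lemma 2.1(c), with $r=|\eta-\eta'|^{-1/2}$, gives the Hölder estimate.

By the definition of $\mu^\pm$, it suffices to identify the limit $\mu_*$ of a convergent sequence $\mu_{\xi_i}(p,\tau_i)$, where $\hat\xi_i=e+t_i\eta_i$, $t_i\downarrow0$ and $\eta_i\to\eta$. Let $w_i$ be the correctors. Let $y_i$ be boundary points at which their bounded parts are maximal. Put
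$$z_i(x)=t_i\big(w_i(y_i+x/t_i)-w_i(y_i)\big).$$
The upper relaxed limit $z$ satisfies $z(0)=0$ and $z\le(\Pi_ep+\mu_*e)\cdot x$. By [E], $\bar F(D^2z)\le0$.

We may assume that $y_i\cdot e\to\tau_*$ modulo $1/|\xi|$. At a boundary point $x$ of the domain of $z_i$,
$$(y_i+x/t_i)\cdot e=y_i\cdot e-\eta_i\cdot x.$$
As in part (a), Corollary 3.3 gives $-\partial_nz\le\mu_\xi(Dz,\tau_*-\eta\cdot x)$.

Therefore $w_\eta(\cdot-\tau_*\eta)-z$ lies in $\overline{\mathcal S}$. It is finite at $0$ and bounded below by $(\mu_*-\hat\mu_\xi)x_n-C$. Lemma 2.1(c), with $r\to\infty$, gives $\mu_*\le\hat\mu_\xi$. The opposite inequality is symmetric. $\square$

**Proof of Theorem 1.3(c).** For $\xi=-e_2$ the solutions of (C) are affine. With $\eta=\pm e_1$, problem (4.2) becomes
$$\Delta w=0,\qquad-\partial_2w=\tfrac14\cos(2\pi x_1)\,\partial_1w\pm\sin(2\pi x_1).$$
By linearity, $\hat\mu_\xi(0,-e_1)=-\hat\mu_\xi(0,e_1)$.

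For the plus sign, write $w=-\hat\mu x_2+z$, and put $z_0=(2\pi)^{-1}\exp(-2\pi x_2)\sin(2\pi x_1)$. On the boundary,
$$\hat\mu-\partial_2(z-z_0)=\tfrac14\cos(2\pi x_1)\,\partial_1z.$$
The function $z-z_0$ is bounded, periodic and harmonic. So its two partial derivatives have mean zero and equal norms in $L^2(0,1)$. It follows that $\|\partial_1(z-z_0)\|\le\frac14\|\partial_1z\|$, and hence $\|\partial_1(z-z_0)\|\le\frac13\|\partial_1z_0\|$. Since $\partial_1z_0=\cos 2\pi x_1$ on the boundary,
$$\hat\mu=\frac14\int_0^1\cos(2\pi x_1)\,\partial_1z\,dx_1\ge\frac14\cdot\frac12\cdot\frac23=\frac1{12}.\qquad\square$$

## 5. Growth near a thin set

A closed set $S\subset\partial\mathbb H$ is *thin* if it lies in the zero set of a nonzero polynomial in $x'$ of degree at most $k$. By equivalence of norms on polynomials, $B_r\setminus S$ then contains a closed ball of radius $cr$ centered on $\partial\mathbb H$, with $c$ universal.

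**Lemma 5.1.** *Let $W\ge0$ lie in $\overline{\mathcal S}$ in $\overline{\mathbb H}\setminus S$, where $S$ is thin. Put $I(r)=\inf_{B_r\cap\mathbb H}W/x_n$. There is a universal $\beta\in(0,1)$ such that*
$$I(r)\ge c(s/r)^\beta I(s)\qquad(r\le s).$$

*Proof.* We may assume that $0<I=I(r)<\infty$. Choose $z\in\partial\mathbb H$ with $\overline B_\rho(z)\subset B_r\setminus S$, where $\rho=cr$.

By (2.1), $W\ge I\,(\phi_\rho(\cdot-z)+c_0\rho)$ on $\partial B_\rho(z)$, and therefore in $B_\rho(z)$. So $W-Ix_n\ge c_0I\rho/2$ in $B_{c_0\rho/4}(z)$. Applying Lemma 2.1(a) to $W-Ix_n$ gives $I(r/2)\ge(1+c)I(r)$. Now iterate. $\square$

Fix $\gamma=1-\beta/2$.

**Lemma 5.2.** *There is a universal $\theta\in(0,1/2)$ with the following properties. Let $W,S$ be as in Lemma 5.1, with $W$ lower semicontinuous in $\overline{\mathbb H}$ and $W\ge1$ in $\mathcal A_1$.*

*(a) We have $W\ge3\theta^{1-3\beta/4}$ on $\overline{\mathcal A_\theta}$.*

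*(b) Let $V\in\mathcal S$ in $\overline{\mathbb H}$, with $V(0)=0$. Suppose that $M_V(s):=\sup_{B_s}|V|\le s^\gamma$ for $s\ge1$. Suppose also that*
$$V\ge0\ \text{ on }S,\qquad W+tV\in\overline{\mathcal S}\ \text{ off }S\ \text{ for every }t\ge0.\tag{5.1}$$
*Then on $\overline{\mathcal A_\theta}$,*
$$W\ge3\max\Big\{\theta^\gamma,\ \sup_{\theta\le s\le1}(\theta/s)^\gamma M_V(s)\Big\}.$$

*Proof.* Lemma 2.1(a) gives $I(1)\ge c$. Thus $W\ge c\theta^{1-\beta}$ on $\overline{\mathcal A_\theta}$, which proves (a) for small $\theta$. We turn to (b).

**1. Almost positivity.** Let $g=W+tV$ with $t\ge0$, and let $A>0$. We claim that
$$g\ge A(x_n-c_0r)\ \text{ in }B_{4r}\quad\Longrightarrow\quad g\ge0\ \text{ in }B_r.\tag{5.2}$$
Given $x\in B_r$, put $z=(x',0)$. The barrier $A\phi_{2r}(\cdot-z)$ lies below $g$ on $\partial B_{2r}(z)$. On $S$ it is nonpositive, while $g\ge0$. Hence it lies below $g$ in the whole ball. It is nonnegative at $x$, which proves (5.2).

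Define
$$t(r)=\sup\{t\ge0:W+tV\ge0\text{ in }B_r\}.$$
This function is nonincreasing. Since $W\ge cx_n$ and $|V|\le32$ in $B_{32}$, (5.2) gives $t(8)\ge c$.

**2. Gain at a doubling scale.** Suppose that $M_V(r)>0$ and $M_V(8r)\le64M_V(r)$. Then $B_{3r}\cap\mathbb H$ contains two balls of radius $cr$ on which, respectively,
$$V\ge cM_V(r)\qquad\text{and}\qquad V\le-cM_V(r).\tag{5.3}$$
Indeed, the normalized functions $V(r\,\cdot)/M_V(r)$ lie in a compact family in $C(\overline B_4)$, by (2.2). Each member of the family vanishes at $0$ and is nonzero in $B_1$. By the strong minimum principle it takes both signs in $B_2$. Compactness gives (5.3).

Let $0<t<t(8r)$. By (5.3) and Lemma 2.1(a), $W+tV\ge ctM_V(r)x_n/r$ in $B_{4r}$. So (5.2) applies to $W+(1+c')tV$ for a universal $c'>0$. Therefore
$$t(r)\ge(1+c')\,t(8r).$$

**3. Iteration.** Choose $s\in[\theta,1]$ maximizing $s^{-\gamma}M_V(s)$. By (a), we may assume that the maximum exceeds $1$. Then
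$$M_V(r)\le(r/s)^\gamma M_V(s)\quad\text{for all }r\ge s.$$
Choose $J$ with $8^Js\in[1,8)$. The product of the $J$ ratios $M_V(8^{j+1}s)/M_V(8^js)$ is at most $8^J$. So at least half of them are at most $64$. Step 2 gives $t(8s)\ge cs^{-\beta'}$ for a universal $\beta'>0$.

The scale $s$ is itself doubling. By (5.3), $W\ge cs^{-\beta'}M_V(s)$ on an interior ball of radius $cs$ in $B_{3s}$. Lemmas 2.1(a) and 5.1 now give, on $\overline{\mathcal A_\theta}$,
$$W\ge c(\theta/s)^{1-\beta}s^{-\beta'}M_V(s)\ge c\,\theta^{-\min(\beta',\beta/2)}(\theta/s)^\gamma M_V(s).$$
Take $\theta$ small. $\square$

We now put the iteration of this lemma in a form that can be reused. Set
$$T_1=28/\beta,\qquad T=T_1\big(1+2\log_2(1/\theta)\big).$$

**Definition 5.3.** A *contact family* is indexed by a sequence $\sigma\to0$. For each $\sigma$ it consists of:

- a domain $O$, equal to $\mathbb H$ or to a rigid copy of $\Omega$, with $0\in\partial O$ and $\nu(0)\to-e_n$;
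- functions $v\in\mathcal S(L)$ and $u\in\underline{\mathcal S}(L)$ in $B_\sigma$, with $v(0)=0$ and $v$ uniformly bounded;
- a point $x_0$ with $|x_0|\le\sigma^{T+1}$, such that $w=v-u$ satisfies $w(x_0)=0$ and $w\ge\sigma^2|x-x_0|^2$.

For $r\in[\sigma^T,\sigma^2]$ define
$$m(r)=\inf_{\mathcal A_r}w,\qquad M(r)=\max\Big\{r^\gamma,\ \sup_{r\le s\le\sigma}(r/s)^\gamma\sup_{B_s}|v|\Big\}.$$
Applying Lemma 2.1(b) to $\sup_{B_{2r}}|v|-u$, we find
$$c\sigma^2r^2\le m(r)\le C\big(\sup_{B_{2r}}|v|+r\big)\le CM(r).\tag{5.4}$$

A *blow-up* is a subsequence of the $\sigma$, together with radii $r\in[\sigma^T,\sigma^2]$. After passing to a further subsequence, put
$$V=\lim\frac{v(r\,\cdot)}{M(r)},\qquad W=\liminf{}_*\frac{w(r\,\cdot)}{m(r)}.$$
By (2.2), the first limit exists locally uniformly. It satisfies $V\in\mathcal S$, $V(0)=0$ and $M_V(s)\le s^\gamma$ for $s\ge1$. Also $W\ge0$, and $W\ge1$ in $\mathcal A_1$. With $t'=tm(r)/M(r)$, which is bounded for each $t\ge 0$,
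$$W+tV=\liminf{}_*\frac{1+t'}{m(r)}\Big(v-\frac u{1+t'}\Big)(r\,\cdot).\tag{5.5}$$
When we say that a blow-up has a property, we allow passage to a further subsequence.

**Lemma 5.4.** *Suppose that every blow-up of a contact family has $W\in\overline{\mathcal S}$ off some thin set.*

*(a) For small $\sigma$, we have $m(r)\ge r^\gamma$ at all radii $r=\theta^j\sigma^2$ in $[\sigma^T,\sigma^{T_1}]$.*

*(b) It is impossible that every blow-up with $m(r)\ge r^\gamma$ also satisfies (5.1) for some thin set $S$.*

*Proof.* For small $\sigma$, we have $m(\theta r)\ge\theta^{1-3\beta/4}m(r)$ whenever both radii lie in $[\sigma^T,\sigma^2]$. Otherwise a blow-up would contradict Lemma 5.2(a). Starting from $m(\sigma^2)\ge c\sigma^6$, we obtain
$$m(r)\ge c\sigma^6r^{-\beta/4}r^\gamma\qquad\text{for }r=\theta^j\sigma^2.$$
Since $r^{-\beta/4}\ge\sigma^{-7}$ when $r\le\sigma^{T_1}$, this proves (a).

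Along any blow-up, $M(\theta r)/M(r)$ tends to the maximum that appears in Lemma 5.2(b). Under the hypothesis in (b), the same argument by contradiction therefore gives
$$\frac{m(\theta r)}{M(\theta r)}\ge2\,\frac{m(r)}{M(r)}$$
for consecutive radii in (a). At the first of these radii, $m/M\ge c\sigma^{T_1}$. By the choice of $T$, at the last one $m/M\ge c\sigma^{-T_1}$. This contradicts (5.4). $\square$

## 6. Homogenization in a domain of finite type

### 6.1. The model problems

Fix a rational direction $\hat\xi=-e_n$. Let $\hat\mu$ be the function given by Theorem 1.3(b) for $G_\infty$. For a nonconstant polynomial $h(x')$ of degree at most $k$, consider
$$\bar F(D^2v)=0\ \text{ in }\mathbb H,\qquad-\partial_nv=\hat\mu\Big(Dv,\frac{Dh}{|Dh|}\Big)\ \text{ on }\partial\mathbb H\cap\{Dh\ne0\}.\tag{$M_h$}$$
We require solutions to lie in $\mathcal S$, and subsolutions in $\underline{\mathcal S}$, including across $\{Dh=0\}$. Subsolutions are preserved by adding barriers and by multiplying by positive constants.

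For a nonzero homogeneous polynomial $P$ of degree $j\ge2$, put
$$\Sigma_P=\{z\in\partial\mathbb H:D^{j-1}P(z)=0\}.$$
This is a proper subspace of $\partial\mathbb H$, so it is thin. The polynomial $P$ is invariant under translations in $\Sigma_P$.

**Proposition 6.1.** *The following statements hold for $j\le k$.*

*$(A_j)$, $j\ge1$. If $v$ is a local solution and $u$ a local subsolution of $(M_h)$, then $v-u\in\overline{\mathcal S}$ off the set $\{Dh=\dots=D^jh=0\}\subset\partial\mathbb H$.*

*$(B_j)$, $j\ge2$. Let $P$ be homogeneous of degree $j$. Every solution of $(M_P)$ in $\overline{\mathbb H}$ with $|v|\le C(1+|x|)^\gamma$ is invariant under translations in $\Sigma_P$.*

*Proof of $(A_1)$.* In the interior this is the usual comparison principle. At a boundary point where $Dh\ne0$, the boundary condition is Hölder continuous by Theorem 1.3(b). By Lemma 2.3, $v$ is differentiable there, and it satisfies the condition classically.

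Suppose that a barrier $\phi$ touches $v-u$ from below at such a point. Then $v-\phi$ is a differentiable upper test function for $u$ that violates the boundary inequality. This is impossible.

*Proof that $(A_{j-1})$ implies $(B_j)$.* Write $\Sigma=\Sigma_P$. Let $v_0$ be the given solution, and let $u_0$ be a translate of it along $\Sigma$. We claim that $v_0-u_0\in\overline{\mathcal S}$ everywhere.

Otherwise a barrier $\phi$ touches $v_0-u_0$ strictly from below at some point. Minimize
$$v_0(x+z)-u_0(x)-\phi(x)+J|z|^2$$
over $x$ in a small closed ball about that point and $z\in\Sigma$ with $|z|\le1$. For large $J$, a minimizer $(x_1,z_1)$ has $x_1$ in the open ball and $|z_1|<1$. By $(A_{j-1})$, $x_1\in\Sigma$. Translate so that $x_1=0$.

Put $v=v_0(\cdot+z_1)$ and $u=u_0+\phi-c|x|^2$, and subtract constants so that both vanish at $0$. For small $c$, $u$ is a subsolution near $0$, and $v-u\ge c|x|^2$. This fixed pair defines a contact family.

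By $(A_{j-1})$ and (5.5), every blow-up has $W+tV\in\overline{\mathcal S}$ off $\Sigma$ for all $t\ge0$. Minimality in $z$ gives $v(y)\ge-C|y|$ for small $y\in\Sigma$. Since $M(r)\ge r^\gamma$, it follows that $V\ge0$ on $\Sigma$. This contradicts Lemma 5.4(b), and the claim follows.

Thus all differences of $v_0$ along $\Sigma$ lie in $\mathcal S$. By (D) at scale $R$, the derivatives of $v_0$ along $\Sigma$ are bounded by $CR^{\gamma-1}$ in $B_{R/2}$. Let $R\to\infty$.

*Proof that $(A_{j-1})$ and $(B_j)$ imply $(A_j)$.* Suppose that a barrier $\phi$ touches $v-u$ from below at a point outside the stated set. Take this point to be $0$. By $(A_{j-1})$,
$$Dh(0)=\dots=D^{j-1}h(0)=0,\qquad D^jh(0)\ne0.$$
Let $P$ be the homogeneous part of $h$ of degree $j$. Replace $u$ by $u+\phi-c|x|^2$, and subtract constants to obtain a contact family.

In any blow-up, the sets $r^{-1}\{D^{j-1}h=0\}$ accumulate only on $\Sigma_P$. By $(A_{j-1})$ and (5.5), $W+tV\in\overline{\mathcal S}$ off $\Sigma_P$. The limit $V$ solves $(M_P)$, so $V=0$ on $\Sigma_P$ by $(B_j)$. This again contradicts Lemma 5.4(b). $\square$

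### 6.2. Proof of Theorem 1.4

Fix a solution $v$ of $(\bar P)$. The contact sets enter through the following observation.

**Lemma 6.2.** *Let $\varepsilon\to0$ along a sequence, with coordinates centered at boundary points and $\nu(0)\to-e_n$. Let $r'\ll r\ll\sigma$. Suppose that $u+\kappa\psi$ is an $\varepsilon$-subsolution in $B_\sigma$, and that the sets $r^{-1}Z_\varepsilon(r',\kappa)$ accumulate only on a closed set $S$. For any constants $A>0$ and $A'$ such that $A(v-u)(r\,\cdot)+A'$ is locally bounded below, its lower relaxed limit lies in $\overline{\mathcal S}$ off $S$.*

*Proof.* Suppose that a barrier $\phi$ touches the limit strictly from below at $x\notin S$. Along a subsequence, $A(v-u)(r\,\cdot)-\phi$ attains its minimum over a fixed ball at points $x_i\to x$. The function $u+\kappa\psi+A^{-1}\phi(\cdot/r)$ is an $\varepsilon$-subsolution on the corresponding ball. After adding a constant, it shows that $rx_i\in Z_\varepsilon(r',\kappa)$. This is a contradiction. $\square$

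**Step 1. Parameters, and regularity away from finitely many directions.**

Put
$$\omega=\frac\alpha{20},\qquad\zeta=\min\Big\{\frac\beta4,\ \frac{\alpha}{60(k+1)T}\Big\}.$$
Choose $Q_0$ so large that Lemma 2.3 applies with $\delta_j=CQ_0^{-\alpha/2}$ and gives $N_{j+1}\le\theta_0^{-\zeta}N_j$. Let
$$\Xi=\{\hat\xi:|\xi|\le Q_0\},\qquad d(x)=\operatorname{dist}(\nu(x),\Xi).$$

If $d(x)>0$, then $\nu(x)$ is $(Q_0,Q_0+3/d(x))$-good. By Proposition 4.1(a), Lemma 2.3 applies to $v$ in the ball of radius $c\,d(x)^2$ about $x$, with $g=\mu^+(\cdot,\nu(x))$. Hence
$$\operatorname{osc}_{B_r(x)}v\le C\,d(x)^{-2}r^{1-\zeta}.\tag{6.1}$$

For a small universal $a_0>0$, to be fixed in Step 2, set
$$Q=\varepsilon^{-a_0},\qquad R=Q^{3(k+1)T},\qquad\kappa=Q^{-\alpha/8}.$$

**Step 2. Good normals.** *For small $\varepsilon$, each $x_0\in Z_\varepsilon(1/R,\kappa)$ lies within $1/R$ of a point $\bar x\in\partial\Omega$ such that either $d(\bar x)\le Q^{-\omega}$ or $\nu(\bar x)$ is not $(Q,R)$-good.*

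Let $\delta=CQ^{-\alpha/2}$, and put
$$j=\lceil\log_2(1/\delta)\rceil,\qquad r_0=cR^{-2},\qquad r_1=\theta_0^jr_0,\qquad r_2=r_1/Q.$$
Each of these radii exceeds a universal negative power of $Q$. Let $u$ be the subsolution in the definition of the contact point.

Suppose first that $\operatorname{dist}(x_0,\partial\Omega)\ge r_2$. The function $u-\kappa\psi-c\kappa|x-x_0|^2$ is an $\varepsilon$-subsolution. Theorem 2.2(b) and comparison give $c\kappa r_2^2\le C(\varepsilon/r_2)^{\alpha_0}$. This is false if $a_0$ is small.

So $x_0$ lies within $r_2$ of a point $\bar x\in\partial\Omega$. Suppose that $\nu(\bar x)$ is good and $d(\bar x)>Q^{-\omega}$. Take $\bar x=0$ and $\nu_0=\nu(0)=-e_n$. By (6.1),
$$r_0^{-1}\operatorname{osc}_{B_{r_0}}v\le CQ^{2\omega}R^{2\zeta}\le CQ^{\alpha/5}.$$
Proposition 4.1(a) and $j$ steps of Lemma 2.3 give an affine function $l$ with
$$Dl\cdot\nu_0=\mu^+(Dl,\nu_0),\qquad|Dl|\le CQ^{\alpha/5},\qquad|v-l|\le Q^{-\alpha/4}r_1\ \text{ in }B_{r_1}.$$

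Put $\Phi=l+\kappa(\psi+x_n-\phi_{r_1})$. Then $(u-\Phi)(x_0)\ge-o(\kappa r_1)$. By (2.1), $u-\Phi\le-c\kappa r_1$ in $B_{r_1}\setminus B_{r_1/2}$. So $u-\Phi$ attains its maximum at some $x_1\in B_{r_1/2}$. Since $\mathcal M^+(D^2\Phi)<0$, this point lies on $\partial\Omega$.

For $p=D\Phi(x_1)$, the properties of $\psi$ and (2.1) give
$$p\cdot\nu_0-\mu^+(p,\nu_0)\ge\kappa\big(1-\tfrac12-\tfrac18-o(1)\big)\ge\kappa/4.$$
On the other hand, $\|D^2\Phi\|\le C/r_1$. For small $a_0$ we have $C\varepsilon R^4\le r_1$, so (3.6) holds at $x_1$ with $\rho=R^2$. Proposition 4.1(b) yields $\kappa\le CQ^{-\alpha/2+\alpha/5}$, a contradiction.

**Step 3. Rational directions outside $\Xi$.** *For small $\varepsilon$, each point of $Z_\varepsilon(2Q^{-3},2\kappa)$ lies within $1/R$ of $\{d\le2Q^{-\omega}\}$.*

Suppose that this fails at points $x_0$ along a sequence. Put $\sigma=Q^{-3}$, so that $1/R=\sigma^{(k+1)T}$. By Step 2, there is $\bar x$ within $1/R$ of $x_0$ such that $d(\bar x)>2Q^{-\omega}$ and $\nu(\bar x)$ is not good. Take $\bar x=0$ and $\nu(0)=-e_n$, and write $\Omega=\{x_n>h(x')\}$ locally.

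Let $u_0$ be the subsolution in the definition of the contact point. Put
$$u=u_0-2\kappa\psi-\sigma^2|x-x_0|^2.$$
Since $\sigma^2\ll\kappa$, the function $u+\kappa\psi$ is an $\varepsilon$-subsolution. After subtracting $v(0)$ from both $u$ and $v$, we have a contact family.

In $B_\sigma$ we have $d>Q^{-\omega}$, and $\nu$ varies by $O(Q^{-3})$. Distinct directions $\hat\xi$ with $|\xi|\le Q$ are at least $Q^{-2}$ apart. So all normals in $B_\sigma$ that are not good lie within $2/R$ of the same direction. At the corresponding points, $|Dh|\le C/R$.

Consider a blow-up, and put
$$H=\sum_{i=2}^kr^i|D^ih(0)|.$$
Finite type gives $H\ge cr^k$. Along a subsequence, $h(r\,\cdot)/H$ converges in $C^1_{\rm loc}$ to a nonconstant polynomial $P$ of degree at most $k$. Since $r/(RH)\to0$, Step 2 shows that $r^{-1}Z_\varepsilon(1/R,\kappa)$ accumulates only on the thin set $\{DP=0\}$.

By Lemma 6.2, Lemma 5.4(a) applies. Together with (5.4) and (6.1), it gives a radius $r\le\sigma^{T_1}$ with
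$$r^{1-\beta/2}\le m(r)\le CQ^{2\omega}r^{1-\beta/4}.$$
Hence $Q^{21}\le r^{-\beta/4}\le CQ^{2\omega}$, which is impossible.

**Step 4. Induction on the order of contact.**

If $e\in\Xi$ and $|\nu(x)-e|\le1/2$, write $\partial\Omega$ near $x$ as the graph of a function $h_{x,e}$ over $e^\perp$, with the origin at $x$. Let $\Gamma_j(s)$ be the set of $x\in\partial\Omega$ for which some such $e$ satisfies
$$|D^ih_{x,e}(0)|\le s\qquad(1\le i\le j).$$
We prove the following for $1\le j\le k$.

$(H_j)$ *There is a universal $a_j>0$ such that, for small $\varepsilon$ and $s=\varepsilon^{a_j}$, every point of $Z_\varepsilon(s,s)$ lies within distance $s$ of $\Gamma_j(s)$.*

Step 3 gives $(H_1)$ with $a_1=a_0\omega/2$. Assume $(H_{j-1})$, and put $s'=\varepsilon^{a_{j-1}}$. Define $\sigma$ by $s'=\sigma^{(k+1)T}$, and define $a_j$ by $s=\varepsilon^{a_j}=\sqrt\sigma$.

Suppose that $(H_j)$ fails at points $x_0$ along a sequence. Since $x_0\in Z_\varepsilon(s',s')$, it lies within $s'$ of some $\bar x\in\Gamma_{j-1}(s')$. This point does not belong to $\Gamma_j(s)$. Along a subsequence, the associated direction $e\in\Xi$ is fixed. Take $\bar x=0$ and $e=-e_n$. Then locally $\Omega=\{x_n>h(x')\}$, where
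$$|D^ih(0)|\le s'\quad(1\le i<j),\qquad|D^jh(0)|>s.$$

Let $u_0$ be the contact subsolution, and put $u=u_0-s\psi-\sigma^2|x-x_0|^2$. Then $u+s'\psi$ is an $\varepsilon$-subsolution. As before, we obtain a contact family. We check that it has the properties excluded by Lemma 5.4.

*The singular set.* In any blow-up, $s'/(r^js)\to0$ and $r/s\to0$. So, along a subsequence,
$$\frac{h(r\,\cdot)}{r^j|D^jh(0)|}\longrightarrow P\quad\text{in }C^j_{\rm loc},$$
where $P\ne0$ is homogeneous of degree $j$. Nearby points of $\Gamma_{j-1}(s')$ are associated with the same $e$, and they satisfy $|D^{j-1}h|\le s'$. Since $s'/(rs)\to0$, $(H_{j-1})$ shows that $r^{-1}Z_\varepsilon(s',s')$ accumulates only on $\Sigma_P$. By Lemma 6.2, $W\in\overline{\mathcal S}$ off $\Sigma_P$.

*The limit $V$.* By (3.3), the function $v(r\,\cdot)/M(r)$ satisfies the boundary inequalities for $\mu_\infty^\pm$, up to the error $Lr/M(r)\to0$. Where $DP\ne0$, the normals tend to $e$ and
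$$\frac{\nu-e}{|\nu-e|}\longrightarrow\frac{DP}{|DP|}.$$
By Theorem 1.3(b), $V$ solves $(M_P)$. By $(B_j)$, $V=0$ on $\Sigma_P$.

*The functions $W+tV$.* Suppose that $m(r)\ge r^\gamma$. By (F2) and (G3), dividing an $\varepsilon$-subsolution by $1+t'\ge1$ produces an error of at most $2L$ in the boundary inequality, and no error in the interior. Put
$$\tilde u=\frac u{1+t'}-(2L+1)\psi.$$
Then $\tilde u+s'\psi$ is an $\varepsilon$-subsolution. Since $(\psi(r\,\cdot)-\psi(0))/m(r)\to0$, Lemma 6.2 and (5.5) show that $W+tV\in\overline{\mathcal S}$ off $\Sigma_P$ for every $t\ge0$.

Thus (5.1) holds with $S=\Sigma_P$, contradicting Lemma 5.4(b). This proves $(H_j)$.

Finally, finite type and compactness give $\Gamma_k(s)=\emptyset$ for small $s$. So $(H_k)$ is the assertion of Theorem 1.4. $\square$

### 6.3. Proof of Theorem 1.2

By compactness, there is a boundary point at which the tangent plane has contact of infinite order. Move this point to $e_n$, with outer normal $-e_n$. Then $|x_n-1|\le C_Nr^N$ on $\partial\Omega\cap B_r(e_n)$ for every $N$.

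Fix $b>0$. For large integers $j$, take $\varepsilon=1/j$, $\varepsilon'=1/(j+\frac12)$ and $r=j^{-b}$. On $\partial\Omega\cap B_r(e_n)$,
$$\cos(2\pi x_n/\varepsilon)\to1,\qquad\cos(2\pi x_n/\varepsilon')\to-1$$
uniformly. So the harmonic function $w=u_\varepsilon-u_{\varepsilon'}$ satisfies $\partial_\nu w\ge1$ there, and $w+x_n/2\in\overline{\mathcal S}$ in $B_r(e_n)$. Lemma 2.1(c) gives
$$\|u_\varepsilon-u_{\varepsilon'}\|_\infty\ge c\,j^{-b}.$$
Since $b>0$ is arbitrary, no algebraic rate holds. $\square$

## Appendix

The following lemma is a form of a familiar property of best simultaneous approximations; see [Ch].

**Lemma A.1.** *For every unit vector $\nu$ and every $R\ge2$, there is a primitive $\xi\in\mathbb Z^n$ such that $|\hat\xi-\nu|\le2/(R|\xi|)$ and the covering radius of $\xi^\perp\cap\mathbb Z^n$ is at most $C(n)\min(R,|\xi|)$.*

*Proof.* Let $\xi$ be a shortest nonzero integer vector with $|\Pi_\nu\xi|\le1/R$. It exists by Dirichlet's theorem, and it is primitive. Choose its sign so that $\xi\cdot\nu\ge0$. This gives the first assertion.

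Put $e=\hat\xi$. The dual of the lattice $\xi^\perp\cap\mathbb Z^n$ is $\Pi_e\mathbb Z^n$. A nonzero vector $\Pi_em$ in this dual has length $|m\wedge\xi|/|\xi|\ge1/|\xi|$.

Its length also exceeds $1/(2R)$. Otherwise, subtract a multiple of $\xi$ from $m$ so that $|m\cdot e|\le|\xi|/2$. Then $0<|m|<|\xi|$ and $|\Pi_\nu m|\le1/R$, contrary to the choice of $\xi$.

By the transference theorem [Ba], the covering radius of a lattice times the length of the shortest nonzero dual vector is at most $C(n)$. The lemma follows. $\square$
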